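\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\A}{\Rightarrow}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\mf}{\mathsf}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\kA}{\mathfrak{A}}
\newcommand{\ff}{\mf{f}}
\newcommand{\fg}{\mf{g}}
\newcommand{\fh}{\mf{h}}
\newcommand{\fp}{\mf{p}}
\newcommand{\fq}{\mf{q}}
\newcommand{\fs}{\mf{s}}
\newcommand{\fB}{\mf{B}}
\newcommand{\fC}{\mf{C}}
\newcommand{\fL}{\mf{L}}
\newcommand{\fN}{\mf{N}}
\newcommand{\fO}{\mf{O}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\thc}{\vdash_{\ff\vec a}}

\begin{document}

\title{\bf On the correctness and completeness of sized-types based termination}
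\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Sized-types based termination (SBT) was designed for rewrite systems
that match on constructors. Blanqui and Roux extended it to matching
on defined symbols, assuming that constructors are strictly positive,
that the system is finitely branching with finitely many constructors
per type, and that some size annotations are strictly extensive.

\hspace*{3ex}
First, we prove that none of these assumptions is needed. Then, we
show that the method becomes complete when sizes are not required to
be ordinals: the union of $\beta$-reduction and a left-linear system
terminates if and only if the system satisfies the generalized
criterion, even in the presence of negative types. Both results rest
on a form of semantic labelling in which symbols are labelled with
types.
\end{abstract}

\section{Introduction}

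In sized-types based termination (SBT), a base type $\fB$ is split into
approximations $\fB^a$ indexed by sizes, and a recursive call is
accepted when its type shows that its arguments have become smaller.
The method is due to Hughes, Pareto and Sabry \cite{hughes} and to
Gim\'enez \cite{gimenez}. It was developed in \cite{barthe,abel}, among
others, and adapted to rewriting by Blanqui \cite{blanqui04}.

Semantic labelling \cite{zantema,hamana} attaches to each function
symbol a label computed in a model of the rules. Blanqui and Roux
\cite{br} observed that sizes form such a model (see also
\cite{rouxphd}). They deduced that SBT remains correct when left-hand
sides contain defined symbols, as in $(x+y)+z\to x+(y+z)$. Their main
result \cite[Theorem 7]{br} assumes that constructors are strictly
positive, that the system is finitely branching, that each type has
finitely many constructors, and that the symbols matched by a function
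of unknown size have strictly extensive annotations and, if their own
size is unknown too, are smaller than this function. They leave
non-strictly positive constructors open.

Later criteria of this kind keep to constructor matching. Blanqui
\cite{blanqui18} allows user-defined sizes, provided that they are
strictly extensive on recursive arguments. Roux \cite{roux11} refines a
type of binary trees with patterns, and proposes positive inductive
types and matching on defined symbols as extensions.

In this paper, we remove all the assumptions listed above (Theorem
\ref{thm-sbt}). What remains is monotonicity, and positivity of the
arguments from which a rule extracts its variables. Neither can be
dropped. The main idea is not to build $\fB^a$ by induction on $a$: all
the approximations are obtained at once, as a single fixpoint in a
lattice of families of reducibility candidates.

This construction makes no use of the ordering on sizes. It therefore
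gives a more general criterion, in which sizes form an arbitrary set,
and one may ask whether this criterion captures termination exactly. We
prove that it does for all left-linear systems (Theorems
\ref{thm-typable} and \ref{thm-complete}). This fails if sizes are
restricted to ordinals, and it fails without left-linearity.

The closest precedents of this second result come from intersection
types, which characterize the terminating pure $\lambda$-terms
\cite{pottinger}. Building on work of Berger \cite{berger}, Coquand and
Spiwack \cite{coquand} proved that typability implies termination for
left-linear, non-overlapping constructor systems. Riba \cite{riba}
obtained a characterization for ``simple'' rules, which do no pattern
matching. We allow overlaps, infinite branching and matching on any
symbol. Complete methods of other kinds are known, such as
self-labelling for first-order systems \cite{moz} and higher-order
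dependency pairs \cite{kop,fuhs}.

{\bf Outline.} Section \ref{sec-prelim} fixes the notations. Section
\ref{sec-sbt} defines SBT for arbitrary left-hand sides and states its
correctness. Section \ref{sec-lab} introduces the general criterion and
proves it correct. Section \ref{sec-ord} shows that SBT is a special
case of it, and Section \ref{sec-lin} that it is complete for
left-linear systems. The counter-examples are given in the Appendices.

\section{Preliminaries}
\label{sec-prelim}

{\bf Terms.} Let $\cX$ be a countably infinite set of variables and
$\cF$ a countable set of symbols, each symbol $\ff$ having an arity
$n_\ff$. Terms are given by $t::=x\mid\ff\mid\lambda x\,t\mid tt$, up to
renaming of bound variables. We write $\cX(t)$ for the free variables of
$t$. Substitutions have a finite domain, and $t[u/x]$ is $t$ with $u$
substituted for $x$. The term $\ff\vec u$ is a {\em call} if
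$|\vec u|=n_\ff$, and a {\em partial call} if $|\vec u|<n_\ff$.

A {\em rule} $\ff\vec l\to r$ consists of a call and a term such that
$\cX(r)\subseteq\cX(\vec l)$. We fix a set $\cR$ of rules and write
$\to$ for $\to_\beta\cup\to_\cR$, matching being syntactic. We say that
$u$ is a {\em reduct} of $t$ if $t\to^*u$, and an {\em immediate reduct}
if $t\to u$. Let $\SN$ be the set of terms having no infinite reduction
and $\rhd$ the strict subterm relation. Since a step in a subterm is a
step in the whole term, $\succ\;=(\to\cup\,\rhd)^+$ is well-founded on
$\SN$.

A symbol is {\em defined} if it heads a left-hand side, and is a {\em
constructor} otherwise. A {\em pattern} is a variable or a call whose
arguments are patterns; it may contain defined symbols. It is {\em
linear} if no variable occurs twice in it. We call $\cR$ {\em
left-linear} if its left-hand sides are linear patterns.

\smallskip

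{\bf Simple types.} Simple types are built with $\A$ from a countable
set $\cB$ of base types. An occurrence in a type is {\em positive} if it
lies to the left of an even number of arrows, and {\em negative}
otherwise. When each symbol is given a simple type, terms are typed \`a
la Curry, and we say that $\cR$ {\em terminates} if every simply-typed
term is in $\SN$. Erasing type annotations preserves reduction steps, so
this implies termination on the Church-style terms of \cite{br}.

\smallskip

{\bf Reducibility candidates.} A term is {\em neutral} if it is not an
abstraction, a call or a partial call. A {\em candidate} \cite{girard}
is a subset of $\SN$ that is closed under $\to$ and contains each
neutral term of which it contains all the immediate reducts. Every
candidate contains the variables. Candidates are closed under
intersection, the empty intersection being $\SN$, so they form a
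complete lattice. Let $X\A Y=\{t\mid\forall u\in X,\,tu\in Y\}$.

\begin{lemma}
\label{lem-cand}
Let $X$ and $Y$ be candidates.
\begin{enumerate}
\item $X\A Y$ is a candidate. It contains each call of which it
contains all the immediate reducts.
\item If $t[u/x]\in Y$ for each $u\in X$, then $\lambda x\,t\in X\A Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t\in X\A Y$ then $tx\in Y$, so $t\in\SN$. Closure under $\to$ is
inherited from $Y$. Let $t$ be a neutral term or a call, with all its
immediate reducts in $X\A Y$, and let $u\in X$. The term $tu$ is neutral
and is not a redex, so its immediate reducts are of the form $t'u$ or
$tu'$. Hence $tu\in Y$ by induction on $u\in\SN$. For the second item,
taking $u=x$ gives $t\in\SN$, and the neutral term $(\lambda x\,t)u$ is
in $Y$ by induction on the reductions of $t$ and $u$.\qed
\end{proof}

\section{Sized-types based termination}
\label{sec-sbt}

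Here and in Section \ref{sec-ord}, each symbol $\ff$ has a simple type
$T_1\A\ldots\A T_{n_\ff}\A\fB$ with $\fB\in\cB$, and the two sides of
each rule have the same simple type in some environment.

\smallskip

{\bf Sized types.} Let $\kA$ be the set of countable ordinals, and
$\infty$ a new element above them. A {\em sized type} is a simple type
in which each occurrence of a base type carries an element of
$\kA\cup\{\infty\}$. Subtyping is generated by $\fB^a\le\fB^b$ for
$a\le b$, arrows being contravariant on the left and covariant on the
right. A {\em marked type} is a simple type $T$ together with a set of
occurrences of base types. Then $T^a$ is the sized type carrying $a$ at
the marked occurrences and $\infty$ at the others.

We fix a well-founded partial order $W$. For each symbol
$\ff:\vec T\A\fB$ of arity $n$, we fix a marking of each $T_i$ and:
\begin{itemize}
\item two monotonic functions $\ff^-:\kA^n\to\kA$ and
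$\ff^+:\kA^n\to\kA\cup\{\infty\}$ such that $\ff^-\le\ff^+$, giving the
size of a call in a left-hand side and in a right-hand side
respectively;
\item a monotonic function $\zeta_\ff:\kA^n\to W$, the measure of a
call;
\item a set $\Acc(\ff)\subseteq\{1,\ldots,n\}$ of {\em accessible}
arguments.
\end{itemize}

Accessible arguments must satisfy the usual {\em positivity condition}
\cite{mendler,blanqui05}: there is a well-founded quasi-ordering
$\le_\cB$ on $\cB$ such that, whenever $\ff:\vec T\A\fB$ and
$i\in\Acc(\ff)$, each occurrence of a base type $\fC$ in $T_i$ satisfies
$\fC\le_\cB\fB$, and $\fC<_\cB\fB$ if it is negative. Constructors and
defined symbols are treated alike.

\smallskip

{\bf Size of left-hand sides.} Let $\ff\vec l\to r$ be a rule with
$\ff:\vec T\A\fB$. We define inductively its {\em accessible pairs},
made of a term and a marked type. Each $(l_i,T_i)$ is accessible. If
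$(\fg\vec m,U)$ is accessible, $\fg\vec m$ is a call,
$\fg:\vec U\A\fC$ and $j\in\Acc(\fg)$, then $(m_j,U_j)$ is accessible. A
variable $x$ is accessible if some pair $(x,U)$ is, and we then choose
one such $U$ and call it $U_x$.

Given $\nu:\cX\to\kA$, the environment $\G_\nu$ gives each accessible
variable $x$ the type $U_x^{\nu(x)}$. The size $\|m\|_U^\nu$ of an
accessible pair $(m,U)$ is:
\begin{itemize}
\item $\nu(x)$ if $m=x$ and $U=U_x$;
\item $\fg^-(\vec c)$ if $m$ is a call $\fg\vec m$ and $U$ is a base
type that is marked, where $c_j=\|m_j\|_{U_j}^\nu$ if $j\in\Acc(\fg)$,
and $c_j=0$ otherwise;
\item $0$ in the other cases.
\end{itemize}

\smallskip

{\bf Termination criterion.} An {\em instance} of
$\vec b\in(\kA\cup\{\infty\})^k$ is a tuple of $\kA^k$ that agrees with
$\vec b$ wherever $b_j\neq\infty$. For a symbol $\ff$ and
$\vec a\in\kA^{n_\ff}$, Figure \ref{fig-thc} defines a typing relation
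$\thc$ in which only calls of measure less than $\zeta_\ff(\vec a)$ are
allowed.

\begin{figure}
\centering
\caption{Typing of right-hand sides\label{fig-thc}}
\vspace*{3mm}
$\cfrac{(x,T)\in\G}{\G\thc x:T}$\qquad
$\cfrac{\G,x:T\thc t:U}{\G\thc\lambda x\,t:T\A U}$\qquad
$\cfrac{\G\thc t:T\quad T\le U}{\G\thc t:U}$\\[3mm]
$\cfrac{\G\thc t:T\A U\quad\G\thc u:T}{\G\thc tu:U}$\\[3mm]
$\cfrac{\fg:\vec U\A\fC\qquad
\fg^+(\vec c)\le e\mbox{ and }\zeta_\fg(\vec c)<\zeta_\ff(\vec a)
\mbox{ for each instance $\vec c$ of $\vec b$}}
{\G\thc\fg:U_1^{b_1}\A\ldots\A U_k^{b_k}\A\fC^e}$
\end{figure}

\begin{definition}
\label{def-sbt}
$\cR$ {\em SB-terminates} if the above data can be chosen so that, for
each rule $\ff\vec l\to r$ with $\ff:\vec T\A\fB$ and each
$\nu:\cX\to\kA$, we have $\G_\nu\thc r:\fB^{\ff^+(\vec a)}$, where
$a_i=\|l_i\|_{T_i}^\nu$.
\end{definition}

\begin{theorem}
\label{thm-sbt}
If $\cR$ SB-terminates, then $\cR$ terminates.
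\end{theorem}

The proof is given in Section \ref{sec-ord}. The criterion of \cite{br}
is recovered as follows. Mark the occurrences that carry a size
variable. Take for $\ff^+$ the interpretation in $\kA$ of the annotation
of $\ff$, and take $\ff^-=\ff^+$ unless this annotation is $\infty$, in
which case any monotonic $\ff^-$ will do. Order $W$ lexicographically,
first by the precedence and then by the measure. A symbolic derivation
then yields a derivation in Figure \ref{fig-thc} for each $\nu$. As in
\cite[Section 3]{br}, size inequalities must hold on all of $\kA$, so
polynomial annotations are read with the natural (commutative) sum
$\oplus$ and product of ordinals.

Definition \ref{def-sbt} settles two points that are left implicit in
\cite{br}: positivity also concerns the defined symbols through which
variables are accessed, and $\infty$ is never the size of an argument of
a left-hand side. Appendix \ref{app-cond} shows that both are needed, as
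is the monotonicity of $\ff^+$ and $\zeta_\ff$.

{\bf Example:} consider a type $\fL$ with a constant $\mf{nil}$, and a
type $\fC>_\cB\fL$ of continuations whose constructors are
$\mf{done}:\fC$ and $\mf{next}:((\fC\A\fL)\A\fL)\A\fC$. The latter is
not strictly positive. Define $\mf{run}:\fC\A\fL$ and an associative
composition $\mf{seq}:\fC\A\fC\A\fC$ by:
\[\begin{array}{r@{~\to~}l@{\qquad}r@{~\to~}l}
\mf{run}\,\mf{done} & \mf{nil} &
\mf{seq}\,\mf{done}\,y & y\\
\mf{run}\,(\mf{next}\,F) & F\,\mf{run} &
\mf{seq}\,(\mf{next}\,F)\,y &
\mf{next}\,(\lambda k\,F(\lambda x\,k(\mf{seq}\,x\,y)))\\
\multicolumn{2}{c}{} &
\mf{seq}\,(\mf{seq}\,x\,y)\,z & \mf{seq}\,x\,(\mf{seq}\,y\,z)
\end{array}\]
Mark the occurrences of $\fC$, and let the arguments of $\mf{next}$ and
$\mf{seq}$ be accessible. Give the constants size $0$, and take
$\mf{next}^\pm(a)=a+1$, $\mf{seq}^\pm(a,b)=a\oplus b\oplus1$ and
$\mf{run}^+=\infty$. Constructors have measure $0$, and
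$\zeta_\mf{run}(a)=\zeta_\mf{seq}(a,b)=a+1$. In the second rule of
$\mf{seq}$, with $F:(\fC^a\A\fL^\infty)\A\fL^\infty$ and $y:\fC^b$, we
take $x:\fC^a$ and $k:\fC^{a\oplus b\oplus1}\A\fL^\infty$. Both sides
have size $a\oplus b\oplus2$, and the measure goes from $a+2$ to $a+1$.
The other rules are checked in the same way.

\section{Labelling symbols with types}
\label{sec-lab}

We now forget ordinals and describe a size by the calls to which its
terms may reduce, in the spirit of refinement types
\cite{freeman,roux11}. Simple types play no role until the end of this
section.

\smallskip

{\bf Size systems.} The {\em annotated types} over a set $\cA$ of {\em
sizes} are defined inductively by $\tau::=a\mid\s\A\tau$, where
$a\in\cA$ and $\s$ is a non-empty countable set of annotated types,
read as their intersection. A {\em shape} is an expression
$\fg(\s_1,\ldots,\s_{n_\fg})$ where the $\s_i$ are countable, possibly
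empty, sets of annotated types. An occurrence of a size in a shape is
negative if it is negative in the member of $\s_i$ that contains it.

\begin{definition}
A {\em size system} is a set $\cA$ with, for each $a\in\cA$, a set
$D(a)$ of shapes and an ordinal called the {\em level} of $a$. Each size
occurring in a shape of $D(a)$ must have a level at most that of $a$,
and less than that of $a$ if the occurrence is negative.
\end{definition}

An interpretation of sizes by candidates is extended by
$\I{\s\A\tau}=\I\s\A\I\tau$ and $\I\s=\bigcap_{\tau\in\s}\I\tau$. We
write $\vec u\in\I{\vec\s}$ if $u_i\in\I{\s_i}$ for each $i$.

\begin{lemma}
\label{lem-fix}
The sizes of a size system can be interpreted by candidates so that,
for each $a\in\cA$:
\begin{equation}
\label{eq-fix}
\I a=\left\{t\in\SN\;\middle|\;
\begin{array}{l}
\mbox{for each call $\fg\vec u$ such that $t\to^*\fg\vec u$,}\\
\mbox{there is $\fg(\vec\s)\in D(a)$ such that $\vec u\in\I{\vec\s}$}
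\end{array}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that the sizes of level less than $\xi$ are interpreted. For any
choice of candidates for the sizes of level $\xi$, and any $a$ of level
$\xi$, the right-hand side of (\ref{eq-fix}) is a candidate. Indeed, it
is included in $\SN$ and closed under $\to$, and a call that is a reduct
of a neutral term is a reduct of one of its immediate reducts. We thus
have an operator on the complete lattice of the families of candidates
indexed by the sizes of level $\xi$. It is monotonic, because these
sizes occur only positively in the shapes concerned. We take its least
fixpoint.\qed
\end{proof}

Equation (\ref{eq-fix}) has the form of the usual interpretation of an
inductive type \cite{mendler,blanqui05}. The difference is that $\I a$
may depend on the interpretation of any size of the same level, and not
only on that of smaller ones.

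A quasi-ordering $\le$ on $\cA$ is {\em valid} if $a\le b$ implies
$\I a\subseteq\I b$. Equality is always valid. We fix a valid
quasi-ordering and extend it inductively to annotated types:
$\s\A\tau\le\s'\A\tau'$ if $\tau\le\tau'$ and, for each $\rho\in\s$,
there is $\rho'\in\s'$ such that $\rho'\le\rho$. This relation is
reflexive and, by induction, $\tau\le\tau'$ implies
$\I\tau\subseteq\I{\tau'}$.

\smallskip

{\bf Labellings.} A {\em labelling} is a set $L$ of {\em labels} with a
well-founded ordering $<$. Each label $d$ is attached to a symbol $\ff$
and has a type $\s_1\A\ldots\A\s_{n_\ff}\A\tau$, which we write
$\ff_d:\vec\s\A\tau$.

An {\em environment} $\G$ now maps each variable to a set of annotated
types, and $\G[x:\s]$ is $\G$ with the value at $x$ replaced by $\s$.
For $L'\subseteq L$, the relation $\vdash_{L'}$ is defined in Figure
\ref{fig-lab}, where $\G\vdash_{L'}t:\s$ means $\G\vdash_{L'}t:\rho$ for
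each $\rho\in\s$. A judgement only depends on the values of $\G$ on
$\cX(t)$, and remains derivable when these values or $L'$ are enlarged.
We write $\vdash_{<d}$ when $L'$ is the set of labels smaller than $d$.

\begin{figure}
\centering
\caption{Typing with labels\label{fig-lab}}
\vspace*{3mm}
(var) $\cfrac{\tau\in\G(x)}{\G\vdash_{L'}x:\tau}$\qquad
(lab) $\cfrac{d\in L'\quad\ff_d:\vec\s\A\tau}
{\G\vdash_{L'}\ff:\vec\s\A\tau}$\qquad
(part) $\cfrac{|\vec\s|<n_\ff\quad a\in\cA}
{\G\vdash_{L'}\ff:\vec\s\A a}$\\[3mm]
(abs) $\cfrac{\G[x:\s]\vdash_{L'}t:\tau}
{\G\vdash_{L'}\lambda x\,t:\s\A\tau}$\qquad
(abs$'$) $\cfrac{\G\vdash_{L'}\lambda x\,t:\s\A\tau\quad a\in\cA}
{\G\vdash_{L'}\lambda x\,t:a}$\\[3mm]
(app) $\cfrac{\G\vdash_{L'}t:\s\A\tau\quad\G\vdash_{L'}u:\s}
{\G\vdash_{L'}tu:\tau}$\qquad
(sub) $\cfrac{\G\vdash_{L'}t:\tau\quad\tau\le\tau'}
{\G\vdash_{L'}t:\tau'}$
\end{figure}

Left-hand sides are typed with shapes instead of labels. For a possibly
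empty set $\s$, the relation $\G\Vdash l:\s$ is defined by induction on
$l$:
\begin{itemize}
\item $\G\Vdash x:\s$ if $\s\subseteq\G(x)$;
\item for a call, $\G\Vdash\fg\vec m:\s$ if, for each size $a\in\s$,
there is $\fg(\vec\s)\in D(a)$ such that $\G\Vdash m_j:\s_j$ for each
$j$;
\item $\G\Vdash l:\s$ always holds if $l$ is neither a variable nor a
call.
\end{itemize}
This relation is preserved when $\s$ is replaced by a subset.

\begin{definition}
A labelling is {\em decreasing} if each label $\ff_d:\vec\s\A\tau$
satisfies:
\begin{itemize}
\item shape condition: if $\tau$ is a size, then there is
$\ff(\vec\s')\in D(\tau)$ such that $\s_i'\subseteq\s_i$ for each $i$;
\item rule condition: if $\ff\vec l\to r\in\cR$ and $\G\Vdash l_i:\s_i$
for each $i$, then $\G\vdash_{<d}r:\tau$.
\end{itemize}
\end{definition}

If each $\ff_d$ is read as a new symbol, the rule condition says that
the labelled rules preserve types and are precedence-terminating in the
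sense of \cite{moz}. We call a label $\ff_d:\vec\s\A\tau$ {\em
computable} if $\ff\in\I{\vec\s\A\tau}$.

\begin{lemma}
\label{lem-sound}
Assume that the labels of $L'$ are computable and that
$\G\vdash_{L'}t:\tau$. If $x\theta\in\I\rho$ for each variable $x$ and
each $\rho\in\G(x)$, then $t\theta\in\I\tau$.
\end{lemma}

\begin{proof}
By induction on the derivation. The rules (var), (lab), (app) and (sub)
are immediate, and (abs) follows from Lemma \ref{lem-cand}. No reduct of
an abstraction or of a partial call is a call. By (\ref{eq-fix}), such a
term is in $\I a$ as soon as it is in $\SN$. This settles (abs$'$). It
also settles (part), since a partial call whose arguments are in $\SN$
is in $\SN$.\qed
\end{proof}

\begin{theorem}
\label{thm-lab}
If $L$ is decreasing, then all its labels are computable, and
$\G\vdash_Lt:\tau$ implies $t\in\I\tau\subseteq\SN$.
\end{theorem}

\begin{proof}
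We prove that $\ff\vec u\in\I\tau$ for each label $\ff_d:\vec\s\A\tau$
and each $\vec u\in\I{\vec\s}$, by induction on $d$ and then on the
reductions of $\vec u$. We first check that the immediate reducts of
$\ff\vec u$ are in $\I\tau$. For a step inside $\vec u$, this is the
inner induction hypothesis. Otherwise, $\vec u=\vec l\theta$ for a rule
$\ff\vec l\to r$, and the reduct is $r\theta$. Let
$\G(x)=\{\rho\mid x\theta\in\I\rho\}$. For all $l$ and $\s$,
$l\theta\in\I\s$ implies $\G\Vdash l:\s$: this follows by induction on
$l$ from (\ref{eq-fix}), as a call is one of its own reducts. The rule
condition thus gives $\G\vdash_{<d}r:\tau$. The labels smaller than $d$
are computable, so $r\theta\in\I\tau$ by Lemma \ref{lem-sound}.

If $\tau$ is an arrow type, then $\ff\vec u\in\I\tau$ by Lemma
\ref{lem-cand}. If $\tau$ is a size, then $\ff\vec u\in\SN$, and the
condition in (\ref{eq-fix}) holds for every call reached from
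$\ff\vec u$ in at least one step. It holds for $\ff\vec u$ itself by the
shape condition. Hence $\ff\vec u\in\I\tau$.

The last claim is Lemma \ref{lem-sound} for the identity
substitution.\qed
\end{proof}

{\bf Models.} Assume again that symbols have simple types. To get
termination, we need enough labels. As in semantic labelling, this is
ensured by a model, which here resembles the totality predicates of
\cite{coquand}. For two sets $m$ and $m'$ of annotated types, let
$m\cdot m'=\{\tau\mid\exists\s\subseteq m',\,(\s\A\tau)\in m\}$. Let
$K=\lambda x\lambda y\,x$ and $S=\lambda x\lambda y\lambda z\,xz(yz)$.

\begin{definition}
A {\em model} of $L$ gives, for each simple type $T$, a set $M_T$ of
non-empty sets of annotated types, such that:
\begin{itemize}
\item if $m\in M_{T\A U}$ and $m'\in M_T$, then some element of $M_U$ is
included in $m\cdot m'$;
\item if $c\in\cF\cup\{K,S\}$ has the simple type $T$, then
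$\vdash_Lc:m$ for some $m\in M_T$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm-model}
If some decreasing labelling has a model, then $\cR$ terminates.
\end{theorem}

\begin{proof}
By abstracting free variables, it is enough to consider a closed term
$t$ of simple type $T$. Bracket abstraction \cite{hindley} gives a term
$t'$ of type $T$, built by application from symbols, $K$ and $S$, such
that $t'\to_\beta^*t$. By induction on the simple typing of $t'$, we have
$\vdash_Lt':m$ for some $m\in M_T$. As $m$ is not empty, $t'\in\SN$ by
Theorem \ref{thm-lab}. Hence $t\in\SN$.\qed
\end{proof}

\section{Ordinal case}
\label{sec-ord}

We now prove Theorem \ref{thm-sbt}. Assuming that $\cR$ SB-terminates,
we build a decreasing labelling and a model of it.

\smallskip

{\bf Size system.} The sizes are the expressions $\fB^a$ with
$\fB\in\cB$ and $a\in\kA\cup\{\infty\}$. Sized types are then the
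annotated types in which all sets are singletons. For $\fg:\vec U\A\fB$
and $\vec c\in\kA^{n_\fg}$, let $\fg[\vec c]$ be the shape $\fg(\vec\s)$
where $\s_j=\{U_j^{c_j}\}$ if $j\in\Acc(\fg)$, and $\s_j=\emptyset$
otherwise. We take:
\[D(\fB^a)=\{\fg[\vec c]\mid\fg:\vec U\A\fB,\ \vec c\in\kA^{n_\fg},\
\fg^-(\vec c)\le a\}.\]
The level of $\fB^a$ is the rank of $\fB$ in $<_\cB$. By the positivity
condition, this is a size system. Note that $c_j$ may be greater than
$a$. By (\ref{eq-fix}), $a\le b$ implies $\I{\fB^a}\subseteq\I{\fB^b}$.

\begin{lemma}
\label{lem-omega}
There is $\Omega\in\kA$ such that $\I{\fB^\Omega}=\I{\fB^\infty}$ for
each $\fB\in\cB$.
\end{lemma}

\begin{proof}
Let $t\in\I{\fB^\infty}$. For each of the countably many calls
$\fg\vec u$ that are reducts of $t$, choose $\vec c$ such that the shape
$\fg[\vec c]$ witnesses (\ref{eq-fix}). The supremum $a$ of the ordinals
$\fg^-(\vec c)$ is countable, and $t\in\I{\fB^a}$ by (\ref{eq-fix}).
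There are countably many pairs $(\fB,t)$, so we can take for $\Omega$
the supremum of all these ordinals $a$.\qed
\end{proof}

Let $\fB^a\le\fB^b$ if $a\le b$ or $\Omega\le b$. This quasi-ordering is
valid by Lemma \ref{lem-omega}. Its extension to types contains the
subtyping relation of Section \ref{sec-sbt}. Moreover, for each marked
type $U$, the types $U^\Omega$ and $U^\infty$ are subtypes of each
other.

\smallskip

{\bf Labelling.} The labels are the pairs $(\ff,\vec b)$ with
$\vec b\in\kA^{n_\ff}$. For $\ff:\vec T\A\fB$, the type of
$(\ff,\vec b)$ is
$T_1^{b_1}\A\ldots\A T_{n_\ff}^{b_{n_\ff}}\A\fB^{\ff^+(\vec b)}$. We let
$(\fg,\vec c)<(\ff,\vec b)$ if $\zeta_\fg(\vec c)<\zeta_\ff(\vec b)$.
The shape condition holds with the shape $\ff[\vec b]$, since
$\ff^-\le\ff^+$. For the rule condition, we need to recover a valuation
from an environment.

\begin{lemma}
\label{lem-pat}
Let $\ff\vec l\to r$ be a rule, $\ff:\vec T\A\fB$ and
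$\vec b\in\kA^{n_\ff}$. If $\G\Vdash l_i:\{T_i^{b_i}\}$ for each $i$,
then there is $\nu$ such that $U_x^{\nu(x)}\in\G(x)$ for each accessible
variable $x$, and $\|l_i\|_{T_i}^\nu\le b_i$ for each $i$.
\end{lemma}

\begin{proof}
For each accessible pair $(m,U)$, there is $c\in\kA$ such that
$\G\Vdash m:\{U^c\}$. Indeed, this is assumed for the pairs $(l_i,T_i)$.
If it holds for $(\fg\vec m,U)$ with $\fg\vec m$ a call, then $U$ is a
base type since the rule is simply typed. So $U^c$ is a size, and there
is $\fg[\vec c]\in D(U^c)$ such that $\G\Vdash m_j:\{U_j^{c_j}\}$ for
each $j\in\Acc(\fg)$. For each accessible variable $x$, we can therefore
define $\nu(x)$ as the least $c\in\kA$ such that $U_x^c\in\G(x)$. On the
other variables, $\nu$ is arbitrary.

We now prove by induction on $m$ that, for each accessible pair $(m,U)$
and each $c\in\kA$, $\G\Vdash m:\{U^c\}$ implies $\|m\|_U^\nu\le c$. If
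$m=x$ and $U=U_x$, this is the minimality of $\nu(x)$. If $m$ is a call
$\fg\vec m$ and $U$ is marked, then there is $\vec c$ such that
$\fg^-(\vec c)\le c$ and $\G\Vdash m_j:\{U_j^{c_j}\}$ for each
$j\in\Acc(\fg)$. We conclude by the induction hypothesis and the
monotonicity of $\fg^-$. In the other cases, the size is $0$.\qed
\end{proof}

Consider now a label $d=(\ff,\vec b)$, a rule $\ff\vec l\to r$ and an
environment $\G$ as in Lemma \ref{lem-pat}. Let $\nu$ be the valuation
given by this lemma, and $a_i=\|l_i\|_{T_i}^\nu\le b_i$. By assumption,
there is a derivation of $\G_\nu\thc r:\fB^{\ff^+(\vec a)}$. We turn it
into a derivation of $\G\vdash_{<d}r:\fB^{\ff^+(\vec a)}$.

Only the rule for symbols needs attention. Assume that it gives $\fg$
the type $U_1^{e_1}\A\ldots\A U_k^{e_k}\A\fC^e$. Let $\vec c$ be the
instance of $\vec e$ obtained by replacing $\infty$ with $\Omega$. Then
$\zeta_\fg(\vec c)<\zeta_\ff(\vec a)\le\zeta_\ff(\vec b)$, so
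$(\fg,\vec c)<d$. Moreover, $U_j^{e_j}\le U_j^{c_j}$ and
$\fg^+(\vec c)\le e$. So the required type follows by (lab) and (sub).

Finally, $\ff^+(\vec a)\le\ff^+(\vec b)$, and a last use of (sub) gives
the rule condition.

\smallskip

{\bf Model.} Let $M_T$ have the single element $\{T^\infty\}$. The first
condition on models is clear. The terms $K$ and $S$ are typed by
annotating their simple typing derivations with $\infty$. A symbol $\ff$
of simple type $T$ gets the type $T^\infty$ from the label
$(\ff,(\Omega,\ldots,\Omega))$ and (sub). By Theorem \ref{thm-model},
$\cR$ terminates. This proves Theorem \ref{thm-sbt}.\qed

\section{Left-linear case}
\label{sec-lin}

Theorem \ref{thm-sbt} has no converse (Appendix \ref{app-inc}), but
Theorems \ref{thm-lab} and \ref{thm-model} have one. In this section,
$\cR$ is any left-linear system. It need not be typed, confluent or
finitely branching.

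\smallskip

{\bf Canonical labelling.} For $\xi\in\kA$, let $\cA_\xi$ be made of one
size $\langle E\rangle$ for each countable set $E$ of shapes over
$\bigcup_{\eta<\xi}\cA_\eta$. Let $\cA=\bigcup_{\xi\in\kA}\cA_\xi$ and
$D(\langle E\rangle)=E$. The level of a size is the first $\xi$ at which
it appears. This is a size system, and we order it by equality. A
countable set $E$ of shapes over $\cA$ mentions only countably many
sizes, so $\langle E\rangle\in\cA$. In particular, we have the size
\[\top=\langle\{\fg(\emptyset,\ldots,\emptyset)\mid\fg\in\cF\}\rangle.\]

We use as labels the triples $(\ff,\vec\s,\tau)$, with type
$\vec\s\A\tau$. For each ordinal $\xi$, let $L_\xi$ be the set of
triples that satisfy the shape condition, and satisfy the rule condition
when the labels allowed in $r$ are those of $\bigcup_{\eta<\xi}L_\eta$.
This sequence is increasing and triples form a set, so it reaches a
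limit $L$. Ordered by the stage at which labels appear, $L$ is a
decreasing labelling. Moreover, it is {\em closed}: a triple belongs to
$L$ if it satisfies the shape condition, and the rule condition with
$\vdash_L$ in place of $\vdash_{<d}$.

We write $\vdash^\circ$ for derivability in $\vdash_L$ without (sub).
Let $\G_0$ be the environment giving all annotated types to every
variable. We abbreviate $\G_0\vdash^\circ t:\tau$ to $t:\tau$, and
similarly for sets of types.

\begin{lemma}
\label{lem-inv}
If $\G\vdash^\circ t\theta:\tau$, then there are countable sets $\D(x)$,
for $x\in\dom(\theta)$, such that $\G\vdash^\circ x\theta:\D(x)$ and
$\G[\D]\vdash^\circ t:\tau$, where $\G[\D]$ is $\G$ overridden by $\D$.
\end{lemma}

\begin{proof}
By induction on $t$. If $t=x\in\dom(\theta)$, take $\D(x)=\{\tau\}$ and
empty sets elsewhere. If $t$ is another variable or a symbol, take empty
sets. If $t$ is an application, the derivation ends with (app), and we
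take the union of the sets given by its countably many premises. If
$t=\lambda y\,u$ with $y$ fresh, the derivation ends with (abs),
possibly followed by (abs$'$). We apply the induction hypothesis to $u$,
and note that the types of $x\theta$ do not depend on those of $y$.\qed
\end{proof}

We say that a size $a$ {\em covers} a term $t$ if, for each call
$\fg\vec u$ that is a reduct of $t$, there is $\fg(\vec\s)\in D(a)$ such
that $u_i:\s_i$ for each $i$. This is the condition of (\ref{eq-fix}),
with typability in place of computability. If $a$ covers $t$, then it
covers the reducts of $t$. The size $\top$ covers every term.

\begin{lemma}
\label{lem-cover}
If $t\in\SN$ and $a$ covers $t$, then $t:a$.
\end{lemma}

\begin{proof}
By induction on $t$ with respect to $\succ$, for all $a$ simultaneously.
In particular, $u:\top$ for each $u\prec t$. There are five cases. The
first four follow the usual argument for intersection types
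\cite{pottinger}.

\begin{enumerate}
\item $t=x\vec u$. Use the type $\{\top\}\A\ldots\A\{\top\}\A a$ for $x$.

\item $t$ is a partial call $\ff\vec u$. Use the same type for $\ff$, by
(part).

\item $t=\lambda x\,u$. We have $u:\top$. Lemma \ref{lem-inv}, applied
to the substitution of $x$ for $x$, gives a countable set $\s$ such that
$\G_0[x:\s]\vdash^\circ u:\top$. We add $\top$ to $\s$ so that it is not
empty, and conclude by (abs) and (abs$'$).

\item $t=(\lambda x\,u)v\vec w$. By the induction hypothesis,
$u[v/x]\vec w:a$. Only (app) can type an application, so there are sets
$\vec\pi$ such that $u[v/x]:\vec\pi\A a$ and $w_j:\pi_j$. Lemma
\ref{lem-inv} gives a countable set $\s$ such that $v:\s$ and
$\G_0[x:\s]\vdash^\circ u:\vec\pi\A a$. Since $v:\top$, we can add
$\top$ to $\s$, and conclude by (abs) and (app).

\item $t=\ff\vec u\vec w$ with $|\vec u|=n_\ff$, where $\vec w$ may be
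empty. We build a label for this occurrence of $\ff$.
\end{enumerate}

A {\em match} $\mu$ consists of a rule $\ff\vec l\to r$ and a
substitution $\theta$ of domain $\cX(\vec l)$ such that
$u_i\to^*l_i\theta$ for each $i$. There are countably many matches. For
each of them, $t\to^+r\theta\vec w$, so $r\theta\vec w:a$ by the
induction hypothesis. As in case 4, we get sets $\vec\pi^\mu$ and
countable sets $\D_\mu(x)$ such that:
\[w_j:\pi_j^\mu,\qquad x\theta:\D_\mu(x),\qquad
\G_0[\D_\mu]\vdash^\circ r:\vec\pi^\mu\A a.\]
Let $\pi_j=\{\top\}\cup\bigcup_\mu\pi_j^\mu$ and $\tau=\vec\pi\A a$. Then
$w_j:\pi_j$ and, by (sub),
\begin{equation}
\label{eq-rhs}
\G_0[\D_\mu]\vdash_Lr:\tau.
\end{equation}
For a variable $x$ and a term $v$, let $\D(x,v)$ be the union of the
sets $\D_\mu(x)$ over the matches $\mu$ whose substitution has $x$ in
its domain and maps it to $v$. This set is countable, and $v:\D(x,v)$.

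\smallskip

{\em Claim.} For each linear pattern $l$ and each term $u\prec t$, there
is a countable set $\s(l,u)$ such that $u:\s(l,u)$ and, whenever
$\G\Vdash l:\s(l,u)$, there is $\theta$ of domain $\cX(l)$ such that
$u\to^*l\theta$ and $\D(x,x\theta)\subseteq\G(x)$ for each $x\in\cX(l)$.

\smallskip

We prove the claim by induction on $l$. If $l=x$, take
$\s(l,u)=\D(x,u)$ and $x\theta=u$. If $l=\fg m_1\ldots m_k$, take
$\s(l,u)=\{b\}$, where $b$ is the size whose shapes are:
\begin{itemize}
\item $\fg(\s(m_1,v_1),\ldots,\s(m_k,v_k))$ for each call $\fg\vec v$
that is a reduct of $u$ (note that $v_j\prec t$);
\item $\fh(\emptyset,\ldots,\emptyset)$ for each symbol $\fh\neq\fg$.
\end{itemize}
Since $v_j:\s(m_j,v_j)$, the size $b$ covers $u$. As $u\prec t$, the
main induction hypothesis gives $u:b$. Assume now that
$\G\Vdash l:\{b\}$. Then $u$ has a reduct $\fg\vec v$ such that
$\G\Vdash m_j:\s(m_j,v_j)$ for each $j$. The substitutions given by the
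claim for the $m_j$ have disjoint domains because $l$ is linear, and we
take their union for $\theta$. This proves the claim.

\smallskip

If $\vec w$ is empty, then $t$ is a call covered by $a$, and we choose
$\ff(\vec\s')\in D(a)$ such that $u_i:\s_i'$ for each $i$. Otherwise,
let $\s_i'=\emptyset$. Define:
\[\s_i=\{\top\}\cup\s_i'\cup\bigcup_{\ff\vec l\to r\,\in\,\cR}\s(l_i,u_i).\]
This set is countable and non-empty, and $u_i:\s_i$. The triple
$(\ff,\vec\s,\tau)$ satisfies the shape condition, since $\tau$ is a
size only when $\vec w$ is empty.

For the rule condition, let $\ff\vec l\to r\in\cR$ and assume that
$\G\Vdash l_i:\s_i$ for each $i$. Then $\G\Vdash l_i:\s(l_i,u_i)$. By
left-linearity, the substitutions given by the claim combine into one
substitution $\theta$, which forms a match $\mu$ with this rule. For
each $x\in\cX(\vec l)$, we have
$\D_\mu(x)\subseteq\D(x,x\theta)\subseteq\G(x)$. Since
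$\cX(r)\subseteq\cX(\vec l)$, (\ref{eq-rhs}) gives $\G\vdash_Lr:\tau$.

As $L$ is closed, $(\ff,\vec\s,\tau)\in L$. Hence $t:a$ by (lab) and
(app).\qed
\end{proof}

\begin{theorem}
\label{thm-typable}
Let $\cR$ be left-linear. A term, typed or not, is in $\SN$ if and only
if it is typable with the canonical labelling.
\end{theorem}

\begin{proof}
Typable terms are in $\SN$ by Theorem \ref{thm-lab}. Conversely,
$t\in\SN$ implies $t:\top$ by Lemma \ref{lem-cover}.\qed
\end{proof}

\begin{theorem}
\label{thm-complete}
Let $\cR$ be left-linear and let the symbols have arbitrary simple
types. Then $\cR$ terminates if and only if there are a size system and
a decreasing labelling over it that has a model. Sizes can moreover be
ordered by equality.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm-model}. Assume that $\cR$ terminates,
and take the canonical labelling. For a closed term $t$, let
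$m(t)=\{\tau\mid t:\tau\}$. Let $M_T$ be the set of all $m(t)$ such that
$t$ is closed and has the simple type $T$. These sets $m(t)$ contain
$\top$ by Lemma \ref{lem-cover}. Only (app) can type an application, so
$m(tu)=m(t)\cdot m(u)$, which gives the first condition on models. The
second one holds with $m=m(c)$.\qed
\end{proof}

No positivity assumption appears in Theorem \ref{thm-complete}. A
negative simple type is refined there into sizes of different levels,
each of which depends only on earlier ones.

\smallskip

{\bf Conclusion.} Interpreting all sizes by one fixpoint makes SBT
correct for matching on defined symbols over all positive inductive
types, with no finiteness or extensivity assumption. With arbitrary
sizes, the same argument proves the termination of every terminating
left-linear system. Completeness does not extend to non-left-linear
rules (Appendix \ref{app-inc}), for which our criterion is only
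sufficient. We have not addressed the extension of Theorem
\ref{thm-sbt} to polymorphic or dependent types, nor the automatic
search for labellings.

\appendix

\section{Necessity of the conditions}
\label{app-cond}

In these examples, all arguments are accessible and arguments of base
type are marked. Unless stated otherwise, $\ff^-=0$ and $\ff^+=\infty$.

\smallskip

{\bf Positivity for defined symbols.} Take the strictly positive
constructors $\mf0:\fN$, $\mf z:\fO$ and $\mf{lim}:(\fN\A\fO)\A\fO$, and
the symbols $\fh:\fO\A\fN$, $\mf{un}:\fN\A\fO$ and
$\mf{ap}:\fO\A\fN\A\fO$ defined by:
\[\fh\,\mf z\to\mf0\qquad\mf{un}\,(\fh\,x)\to x\qquad
\mf{ap}\,(\mf{lim}\,F)\,n\to F\,n.\]
There is no recursive call, and only the positivity condition fails:
$\fh$ needs $\fO\le_\cB\fN$, whereas $\mf{lim}$ needs $\fN<_\cB\fO$. For
$w=\mf{lim}\,(\lambda n\,\mf{ap}\,(\mf{un}\,n)\,n)$, we have:
\[\mf{ap}\,w\,(\fh\,w)\to^+\mf{ap}\,(\mf{un}\,(\fh\,w))\,(\fh\,w)
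\to\mf{ap}\,w\,(\fh\,w).\]
One may even take the strictly extensive annotation $\fh^\pm(a)=a+1$ and
$\mf0^\pm=0$. So \cite[Theorem 7]{br} too must be read with a condition
on the types of matched defined symbols.

\smallskip

{\bf Sizes in left-hand sides.} Take the rules
$\ff(\fg x)\to\fs(\fg x)$ and $\fh(\fs y)\to\fh(\ff y)$, with
$\fs^\pm(a)=a+1$ and $\ff^+(a)=a$. In the second rule, the size of the
argument of $\fh$ decreases. If $\fg x$ were given the size
$\fg^+=\infty$ in the left-hand side of the first rule, the size of its
right-hand side would be unconstrained and the system would be accepted.
Yet $\fh(\fs(\fg x))\to\fh(\ff(\fg x))\to\fh(\fs(\fg x))$.

\smallskip

{\bf Monotonicity.} Let $\fp$ and $\fq$ be constants with
$\fp^\pm=\zeta_\fp=0$ and $\fq^\pm=\zeta_\fq=1$, and take the rule
$\fq\to\fp$.
\begin{itemize}
\item Add $\ff\fp\to\ff\fq$, with $\zeta_\ff(0)=3$ and $\zeta_\ff(a)=2$
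for $a>0$. Only the monotonicity of $\zeta_\ff$ fails, and
$\ff\fp\to\ff\fq\to\ff\fp$.
\item Add instead $\fg\fp\to\fq$ and $\ff\fq\to\ff(\fg\fq)$, with
$\zeta_\fg=2$, $\zeta_\ff(a)=3+a$, $\fg^+(0)=1$ and $\fg^+(a)=0$ for
$a>0$. Only the monotonicity of $\fg^+$ fails, and
$\ff\fq\to\ff(\fg\fq)\to\ff(\fg\fp)\to\ff\fq$.
\end{itemize}

\section{Limits of completeness}
\label{app-inc}

The two systems below have a single base type $\fB$ and two constants
$\fp$ and $\fq$. Their right-hand sides are closed normal forms, so a
call whose arguments are in $\SN$ is in $\SN$. Interpreting $\fB$ by
$\SN$ and using Lemma \ref{lem-cand}, we see that both systems
terminate.

\begin{proposition}
The left-linear system $\{\ff\fp\to\ff\fq,\ \fg\fq\to\fg\fp\}$ does not
SB-terminate.
\end{proposition}

\begin{proof}
Assume that it does. Let $a$ be the size of the argument $\fp$ in the
first rule, and $b$ the size at which $\ff$ is used in its right-hand
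side. Each instance $c$ of $b$ satisfies $\zeta_\ff(c)<\zeta_\ff(a)$,
hence $c<a$ by monotonicity. So $b<a$. In particular $a>0$, so the
argument of $\ff$ is marked and $a=\fp^-$. Since $\fq$ has the type
$\fB^b$, we get $\fq^-\le\fq^+\le b<\fp^-$. The second rule gives
$\fp^-<\fq^-$ in the same way, a contradiction.\qed
\end{proof}

\begin{proposition}
For the system $\{\ff xx\to\ff\fp\fq\}$, the term $\ff\fp\fq$ is not
typable with any decreasing labelling. Hence no decreasing labelling has
a model.
\end{proposition}

\begin{proof}
Call a label $\ff_d:\s_1\A\s_2\A\tau$ {\em suitable} if
$\fp\in\I{\s_1}$ and $\fq\in\I{\s_2}$. Every derivation typing
$\ff\fp\fq$ uses a suitable label. Indeed, $\ff$ needs a type with two
arrows, which (part) cannot give, (sub) can only shrink the
interpretation of the domains, and $\fp$ and $\fq$ belong to the
interpretation of their types by Theorem \ref{thm-lab}. So, if
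$\ff\fp\fq$ is typable, there is a minimal suitable label $d$. Taking
$\G(x)=\s_1\cup\s_2$ in the rule condition gives
$\G\vdash_{<d}\ff\fp\fq:\tau$, hence a smaller suitable label, a
contradiction. Finally, a model would provide a type for $\ff\fp\fq$, as
in the proof of Theorem \ref{thm-model}.\qed
\end{proof}

\end{document}
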